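\documentclass[fleqn,10pt]{article}
\usepackage[margin=2.2cm]{geometry}
\usepackage{amsmath,amssymb,bm,booktabs}
\newcommand{\n}{\bm{n}}
\newcommand{\e}{\bm{e}}
\newcommand{\N}{\bm{N}}
\newcommand{\B}{\bm{B}}
\newcommand{\f}{\bm{f}}
\DeclareMathOperator{\sech}{sech}

\title{Self-resetting leaky integrate-and-fire neurons by chirality reversal of domain walls in antiferromagnetic insulators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Spiking neural networks are commonly designed with leaky integrate-and-fire (LIF) neurons, which are reset at the moment they fire. A domain wall in an antiferromagnetic insulator with graded anisotropy has been proposed as hardware for such a neuron. It integrates and leaks, but firing does not reset it. In this work, we propose a domain-wall neuron in which firing and reset are the same magnetic event. The wall is driven by a spin Hall torque through a Dzyaloshinskii--Moriya interaction that changes sign along the stripe. At a threshold position the wall reverses its chirality. The reversal pumps a spike of fixed area and exchanges the two resting positions of the wall, so that no return motion is needed. Starting from the damped nonlinear sigma model at zero temperature, and without assuming a rigid wall, we prove that the device converges to the complete LIF model in the limit of weak, slowly varying profiles. The spike-time error is at most of first order in the ratio of wall width to travel distance. The neuron fires indefinitely under a constant input, adds excitation and inhibition linearly, and needs no bias current, comparator or reset pulse. The convergence extends to finite recurrent networks.
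\end{abstract}

\section{Introduction}

Neuromorphic hardware aims to let the dynamics of a small physical system do the work of a neuron. Spintronic devices are candidates for this task \cite{Grollier}, and antiferromagnetic (AFM) materials are of particular interest because they respond quickly and produce no stray fields \cite{Baltz}. Many spiking neural networks (SNNs) are designed with the leaky integrate-and-fire (LIF) model \cite{Gerstner}. A device can replace the model in such a network if it produces the same spike times from the same input.

Brehm, Austefjord, Lepadatu and Qaiumzadeh \cite{Brehm} proposed a neuron whose state is the position of a domain wall (DW) in an AFM insulator. Magnons displace the wall, and an anisotropy gradient pulls it back, as in an earlier ferromagnetic design \cite{Brigner}. Their simulations show integration, leak, latency and inhibition. A spike is registered when the wall passes a detector. This event does not act on the wall, which returns only through the leak and may produce a second signal of opposite sign on the way. The reset rule of the LIF model is thus absent.

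Other devices supply parts of what is missing. Self-resetting neurons have been built from synthetic antiferromagnets \cite{Wang,Sekh}, where the reset is a relaxation after the drive is removed. The simulated response of a tunnel junction has been fitted to a signed LIF equation, with the spikes produced by a circuit \cite{Zheng}. Single-domain AFM neurons do fire and recover on their own, by a half turn of the N\'eel vector \cite{Khymyn,Bradley,Zhang}. They are described by pendulum equations or, locally, by a FitzHugh--Nagumo form \cite{Maroulakos}, and are usually held near threshold by a bias current.

In this paper, we propose an AFM DW neuron that performs linear leaky integration, threshold detection, spike emission and reset, and we derive all four from the field equation with error bounds. To our knowledge, this has not been achieved for a magnetic neuron. The separate ingredients are known. The spin Hall force on a wall is odd in its chirality \cite{Shiino}. The Dzyaloshinskii--Moriya interaction (DMI) competes with a transverse anisotropy for the wall angle \cite{Thiaville}, and a graded DMI exerts a force \cite{Yershov}. A rotating AFM wall can serve as an oscillator \cite{Ovcharov}. Closest to our mechanism, Haltz et al.\ \cite{Haltz} showed that a bistable ferromagnetic N\'eel wall can reverse its chirality, and hence its direction, at an anisotropy step or at the end of a track. The new elements here are the use of such a reversal as the LIF reset, and the proof that the resulting device reproduces LIF spike trains.

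\section{Theory of Spiking Neurons}

In this section, we specify the model to be reproduced and explain why the wall position alone cannot reproduce it.

\subsection{Leaky Integrate-and-Fire Neurons}

Let $s$ be the time in units of the membrane time $\tau$, and let a prime on a function of time denote $d/ds$. Quantities of the ideal model carry a bar. With resting potential $0$, threshold $1$ and reset potential $u_r<1$, the model is
\begin{equation}\label{eq:LIF}
\bar u'=-\bar u+\bar I(s),\qquad \bar u(0)=0,\qquad
\bar u(\bar s_k^-)=1\ \Longrightarrow\ \bar u(\bar s_k)=u_r .
\end{equation}
All inputs in this paper are bounded and piecewise continuous, and may have either sign. We call $\bar I$ \emph{regular} on $[0,T]$ if $T$ is not a firing time and, for some $m>0$, we have $\bar I\ge1+m$ in a neighborhood of each firing time $\bar s_k<T$. For a continuous input, this is the usual requirement that the threshold be reached with positive slope. Some such condition is needed, since the spike count of Eq.~\eqref{eq:LIF} is discontinuous at an input that only grazes the threshold.

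\subsection{The Reset Problem}\label{sec:nogo}

For a constant input above threshold, Eq.~\eqref{eq:LIF} fires periodically. Consider instead a wall on a finite track that is described, under constant input, by a single coordinate,
\[
m_w\ddot X+\gamma_w\dot X=F(X),\qquad m_w\ge0,\quad\gamma_w>0,
\]
with any continuous force $F$. The quantity $m_w\dot X^2/2-\int^X F$ is bounded below and decreases at the rate $\gamma_w\dot X^2$. Hence $\int_0^\infty\dot X^2dt$ is finite. If each spike needs an excursion of length $\ell$, the number of spikes up to time $t$ is at most $\ell^{-1}\int_0^t|\dot X|\le \mathrm{const}\cdot\sqrt t$. The firing rate therefore tends to zero for every anisotropy profile. A second degree of freedom is required, and we use the internal angle of the wall.

\section{Self-Resetting Spintronic LIF Neurons}

In this section, we introduce the device, describe its operating cycle, and state the regime in which it is analyzed.

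\subsection{AFM Model}

We consider a narrow stripe of a biaxial AFM insulator along $x$, covered by a heavy metal. The unit N\'eel vector $\n(x,t)$ has the energy $U=\int\mathcal U\,dx$ per unit cross section, where
\begin{equation}\label{eq:energy}
\mathcal U=A|\partial_x\n|^2+K(x)|\n_\perp|^2+K_h(\n\cdot\bm h)^2+D(x)\,(\e_2\times\n)\cdot\partial_x\n .
\end{equation}
Here $\e_3$ is the easy axis, $\n_\perp=(n_1,n_2,0)$, and $\e_2$ is the direction of the DMI vector. The hard axis $\bm h=(-\sin\eta,\cos\eta,0)$ is misaligned with $\e_2$ by a small angle $\eta>0$. The input current exerts a damping-like torque of strength $j$, polarized along $\e_2$. For an interfacial DMI and a current along the stripe, $\e_2$ is the transverse in-plane direction.

The profiles are
\begin{equation}\label{eq:profiles}
K=K_0+K_1\,\kappa(x/a),\qquad D=D_c\,d(x/a),\qquad j=j_c\,I(t/\tau)\,\chi(x/a).
\end{equation}
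In the active region $|y|\le R$ we take
\[
\kappa(y)=y^2,\qquad d(y)=y,\qquad \chi(y)=1 .
\]
Outside it, the three functions are continued smoothly and with compact support, in any way. The stripe is treated as infinite. The parabolic well is that of Ref.~\cite{Brehm}. The scales $D_c$, $j_c$ and $\tau$ are defined in Table~\ref{tab:parameters}. The value of $D_c$ is not a tuning condition: for a given DMI gradient, it defines the length $a$.

\begin{table}[ht]
\centering
\caption{Scales of the neuron. The last column evaluates the formulas for $A=2$ pJ/m, $K_0=40$ kJ/m$^3$ and $M_s=2.1$ kA/m, which correspond to the toy material of Ref.~\cite{Brehm} with $A$ and $K_0$ summed over sublattices, and for our choices $K_1=K_h=0.4$ kJ/m$^3$, $a=10\lambda$ and $\alpha=0.05$. The numbers indicate magnitudes only.}
\label{tab:parameters}
\begin{tabular}{@{}lll@{}}
\toprule
Quantity & Definition & Example\\ \midrule
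Wall width & $\lambda=\sqrt{A/K_0}$ & 7 nm\\
Relative wall width & $\delta=\lambda/a$ & 0.1\\
Anisotropy modulation & $\varepsilon=K_1/K_0$ & 0.01\\
Anisotropy ratio & $b=K_h/K_1$ & 1\\
DMI at the threshold position & $D_c=4\lambda K_h/\pi$ & 3.6 $\mu$J/m$^2$\\
Threshold torque & $j_c=4\delta(K_1+K_h)/\pi$ & 0.10 kJ/m$^3$\\
Microscopic time & $t_0=\alpha\mathcal S/(2K_0)$, with $\mathcal S=2M_s/|\gamma_e|$ & 15 fs\\
Membrane time & $\tau=t_0/(\varepsilon\delta^2)$ & 150 ps\\
Reset potential & $u_r=(b-1)/(b+1)$ & 0\\
\bottomrule
\end{tabular}
\end{table}

\subsection{AFM DWs as Self-Resetting LIF Neurons}\label{sec:cycle}

We first describe the mechanism, which is derived in Sec.~\ref{sec:results}. Let $aY$ be the wall position and $\phi$ the azimuth of $\n$ at the wall center. Up to a constant, an undeformed wall has the energy
\begin{equation}\label{eq:landscape}
\varepsilon E_w\Big[\tfrac12Y^2+bY\cos\phi+\tfrac b2\sin^2(\phi-\eta)\Big],
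\end{equation}
where $E_w$ is $4\sqrt{AK_0}$ times the cross section. For $\eta\to0$ the two chiralities $\cos\phi=\pm1$ see two parabolas, centered at $Y=\mp b$. The positive chirality is locally stable for $Y<1$ and the negative one for $Y>-1$. A positive current pushes each chirality toward its own point of instability.

Table~\ref{tab:cycle} shows the resulting cycle. For $b=1$, the wall climbs one parabola, reverses its chirality at $Y=1$, and is then at the bottom of the other parabola. It has been reset without moving. The same current now drives it the other way. The misalignment $\eta$ makes every reversal turn in the same sense, so that all spikes have the same sign.

\begin{table}[ht]
\centering
\caption{Four-stage cycle under a constant input above threshold. The membrane potential $u$ is defined in Eq.~\eqref{eq:u}.}
\label{tab:cycle}
\begin{tabular}{@{}llll@{}}
\toprule
Stage & Position $Y$ & Angle $\phi$ & Potential $u$\\ \midrule
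Integration 1 & $-1\to1$ & $0$ & $u_r\to1$\\
Firing 1 & $1$ & $0\to\pi$ & $1\to u_r$\\
Integration 2 & $1\to-1$ & $\pi$ & $u_r\to1$\\
Firing 2 & $-1$ & $\pi\to2\pi$ & $1\to u_r$\\
\bottomrule
\end{tabular}
\end{table}

\subsection{Equation of Motion}

In the exchange approximation, the two sublattice Landau--Lifshitz--Gilbert equations reduce to the damped sigma model \cite{Baltz,Khymyn,Ovcharov},
\begin{equation}\label{eq:sigma}
\n\times\Big[\mathcal M\,\partial_t^2\n+\alpha\mathcal S\,\partial_t\n+\frac{\delta U}{\delta\n}+j\,\e_2\times\n\Big]=0 .
\end{equation}
Here $\mathcal M$ is the inertia density, and the Gilbert damping $\alpha$ includes spin pumping into the metal. Equation~\eqref{eq:sigma} is our starting point. It omits thermal noise, disorder, the field-like torque and the homogeneous DMI.

From now on, $x$ is measured in units of $\lambda$ and $t$ in units of $t_0$, so that $s=\varepsilon\delta^2t$. With $M=\mathcal M/(2K_0t_0^2)$, Eq.~\eqref{eq:sigma} becomes
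\begin{align}
&\n\times\big[M\n_{tt}+\n_t-\n_{xx}+\n_\perp-\varepsilon\f[\n]\big]=0,\label{eq:pde}\\
&\f[\n]=-\kappa\,\n_\perp-b(\n\cdot\bm h)\bm h+\frac{4b}{\pi}\,d\;\e_2\times\n_x
+\frac{2\delta}{\pi}\big[b\,\partial_yd-(1+b)I\chi\big]\,\e_2\times\n ,\label{eq:f}
\end{align}
where the profiles are evaluated at $y=\delta x$. Note that $\f$ is linear in $\n$. For $\varepsilon=0$ the static walls are
\begin{equation}\label{eq:wall}
\N_{X,\Phi}=\big(\sech(x-X)\cos\Phi,\ \sech(x-X)\sin\Phi,\ -\tanh(x-X)\big).
\end{equation}
The neuron starts from $\n=\N_{-b/\delta,\,0}$ and $\n_t=0$.

We fix $b>0$, $M>0$, a bound $I_{\max}>1$ on $|I|$, and profiles with $R>G:=b+(1+b)I_{\max}$. The operating regime is
\begin{equation}\label{eq:regime}
0<\varepsilon\le\delta^2,\qquad 0<\delta\le\rho:=\eta^{2/3},\qquad \rho\ \text{sufficiently small}.
\end{equation}
The choice $\eta=\delta^{3/2}$ gives $\rho=\delta$; for $\delta=0.1$ this is a misalignment of $1.8^\circ$. Unless stated otherwise, the constants $c,C>0$, the constants in $O(\cdot)$ and the required smallness of $\rho$ depend only on the fixed quantities. In particular, they depend neither on time nor on the input waveform.

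\section{Results}\label{sec:results}

In this section, we show that Eq.~\eqref{eq:pde} reproduces Eq.~\eqref{eq:LIF}. We first obtain equations for the wall position and angle, with remainders that are bounded for all times. We then derive the LIF behavior and the output signal, and finally turn to biological characteristics and networks. The norm and scalar product of $L^2(\mathbb R)$ are written $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$.

\subsection{AFM DW Motion by Spin Hall Torque}\label{sec:reduction}

For any field close to a wall, we define its position and angle by
\begin{equation}\label{eq:moments}
X=\tfrac12\int(n_3+\tanh x)\,dx,\qquad W=\int(n_1+in_2)^2dx=|W|e^{2i\Phi},
\end{equation}
with $\Phi$ continuous in time and $\Phi(0)=0$. On the profile \eqref{eq:wall}, these formulas return its parameters. As in Ref.~\cite{Kim}, we work with the momentum and the spin,
\[
P=-\langle\n_t,\n_x\rangle,\qquad J=\langle\n_t,\e_3\times\n\rangle .
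\]
The bracket in Eq.~\eqref{eq:pde} is orthogonal to every field tangent to the sphere at $\n$. Taking its scalar product with $-\n_x$ and with $\e_3\times\n$ gives the exact balance laws
\begin{equation}\label{eq:balance}
M\dot P+P=-\varepsilon\langle\f[\n],\n_x\rangle,\qquad
M\dot J+J=\varepsilon\langle\f[\n],\e_3\times\n\rangle .
\end{equation}
In Appendix~\ref{app:field} we prove that deformation and radiation stay small. With $\N=\N_{X,\Phi}$, we have for all $t\ge0$
\begin{equation}\label{eq:bounds}
\|\n_t\|+\|\n-\N\|_{H^1}=O(\varepsilon),\qquad
2\dot X=P+O(\varepsilon\|\n_t\|),\qquad 2\dot\Phi=J+O(\varepsilon\|\n_t\|).
\end{equation}
Since $\|\f[\N]\|\le C$ and $\|\f[\n-\N]\|\le C\|\n-\N\|_{H^1}$, replacing $\n$ by $\N$ changes the two scalar products in Eq.~\eqref{eq:balance} by $O(\varepsilon)$.

To evaluate them on $\N$, we use
\begin{align*}
(\e_2\times\N)\cdot\N_x&=\sech(x-X)\cos\Phi,\\
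(\e_2\times\N_x)\cdot(\e_3\times\N)&=\sech^3(x-X)\sin\Phi,
\end{align*}
and the fact that $(\e_2\times\N)\cdot(\e_3\times\N)$ is odd in $x-X$. The integrals of $\sech$, $\sech^2$ and $\sech^3$ are $\pi$, $2$ and $\pi/2$. As long as $|\delta X|\le(G+R)/2$, the region $|\delta x|>R$ contributes only exponentially small terms. With $g(s)=(1+b)I(s)-b$ we find
\begin{align}
-\langle\f[\N],\N_x\rangle&=2\delta\,[-\delta X+g\cos\Phi]+O(e^{-c/\delta}),\label{eq:force}\\
\langle\f[\N],\e_3\times\N\rangle&=2b\,[\delta X\sin\Phi-\tfrac12\sin(2\Phi-2\eta)]+O(e^{-c/\delta}).\label{eq:torque}
\end{align}
The inertial terms are absorbed by the shifted coordinates
\begin{equation}\label{eq:shift}
Y=\delta\,(X+\tfrac12MP)=\delta X+O(\delta\varepsilon),\qquad \phi=\Phi+\tfrac12MJ=\Phi+O(\varepsilon).
\end{equation}
Indeed, by Eqs.~\eqref{eq:balance} and \eqref{eq:bounds}, $2\dot Y/\delta$ and $2\dot\phi$ equal $\varepsilon$ times Eqs.~\eqref{eq:force} and \eqref{eq:torque}, respectively, up to $O(\varepsilon^2)$. We now pass to the time $s$, use $\varepsilon\le\delta^2$, and expand in $\eta$. The result is
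\begin{align}
Y'&=-Y+g(s)\cos\phi+O(\delta),\label{eq:Y}\\
\frac{\delta^2}{b}\,\phi'&=\sin\phi\,(Y-\cos\phi)+\zeta,\qquad \zeta=\eta\cos2\phi+O(\delta^2+\eta^2),\label{eq:phi}
\end{align}
with $Y(0)=-b$ and $\phi(0)=0$. Because $|g|\le G$, Eq.~\eqref{eq:Y} gives $|Y|\le G+O(\delta)$. The wall thus never reaches $|\delta X|=(G+R)/2$. Equations~\eqref{eq:Y} and \eqref{eq:phi} therefore hold for all times, and $|Y'|\le C$.

\subsection{Direction of the DW Rotation}

In the regime \eqref{eq:regime}, $\delta^2+\eta^2=O(\eta\sqrt\rho)$. Hence
\begin{equation}\label{eq:zeta}
|\zeta|\le2\eta\ \text{ always},\qquad \zeta\ge\eta/2\ \text{ when $\phi$ is within $\pi/8$ of a multiple of $\pi$}.
\end{equation}
It follows from Eq.~\eqref{eq:phi} that $\phi$ can cross a multiple of $\pi$ only upward, whatever the input. We define the $k$th \emph{firing time} $s_k$ by $\phi(s_k)=k\pi$, with $s_0=0$. For $s_k\le s<s_{k+1}$ we set
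\begin{equation}\label{eq:u}
Y_k=(-1)^kY,\qquad \phi_k=\phi-k\pi\in[0,\pi),\qquad u=\frac{Y_k+b}{1+b}.
\end{equation}
The membrane potential $u$ is the displacement of the wall from the resting position of its present chirality. The pair $(Y_k,\phi_k)$ again obeys Eqs.~\eqref{eq:Y} and \eqref{eq:phi}, with the same $g$. This symmetry turns a reversal into a reset.

\subsection{LIF Behavior of AFM DWs}\label{sec:main}

We can now state the main result. Put $u_*=1-3\rho/(1+b)$, which corresponds to $Y_k=1-3\rho$. Suppose that $u(s_k)<u_*$, as is the case for $k=0$. Let $s_k^*\le\infty$ be the first later time at which $u=u_*$. In the regime \eqref{eq:regime}, the solution of Eq.~\eqref{eq:pde} has the following properties.

\begin{enumerate}
\item[(i)] \emph{Leaky integration.} Between $s_k$ and $s_k^*$ the neuron does not fire, $0\le\phi_k\le\sqrt\rho$, and
\begin{equation}\label{eq:leak}
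u'=-u+I(s)+O(\rho).
\end{equation}

\item[(ii)] \emph{Firing and reset.} For each $m>0$ there is a constant $C_m$ with the following property. If $I\ge1+m$ on $[s_k^*,s_k^*+C_m\rho]$, then $s_{k+1}$ lies in this interval, $u=1+O(\rho)$ on $[s_k^*,s_{k+1})$, and
\begin{equation}\label{eq:reset}
u(s_{k+1})=u_r+O(\rho).
\end{equation}
The constants and the smallness of $\rho$ may depend on $m$, but not on $k$.

\item[(iii)] \emph{Spike trains.} Let $\bar I$ be regular on $[0,T]$, and let the actual input satisfy $|I-\bar I|\le\theta$ there. If $\rho+\theta$ is small enough, the device and the ideal neuron \eqref{eq:LIF} fire equally often in $[0,T]$, and
\begin{equation}\label{eq:times}
|s_k-\bar s_k|\le C(\rho+\theta).
\end{equation}
Moreover, $|u-\bar u|\le C(\rho+\theta)$ except between $s_k$ and $\bar s_k$. Here $C$ and the required smallness may depend on $\bar I$ and $T$.
\end{enumerate}

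For $I=\bar I$ and $\eta=\delta^{3/2}$, the error in the firing times is therefore $O(\tau\lambda/a)$ in physical units. In the proofs of (i) and (ii), we drop the index from $Y_k$ and $\phi_k$.

\medskip
\textit{Proof of (i)--} We have $\phi(s_k)=0$, and $Y\le1-3\rho$ up to $s_k^*$. At $\phi=\sqrt\rho$ we have $\sin\phi\ge0.9\sqrt\rho$ and $Y-\cos\phi\le-5\rho/2$. Since $\rho^{3/2}=\eta$, the right-hand side of Eq.~\eqref{eq:phi} is then at most $-2.25\eta+2\eta<0$. Thus $\phi$ stays in $[0,\sqrt\rho]$, where $\cos\phi=1+O(\rho)$. Equation~\eqref{eq:Y} becomes $Y'=-Y+(1+b)I-b+O(\rho)$, which is Eq.~\eqref{eq:leak}.

\medskip
\textit{Proof of (ii)--} The reversal is a slow passage through an imperfect bifurcation, a type of problem studied in Ref.~\cite{Erneux}. Here direct inequalities suffice. Fix $\phi_*\in(0,\pi/8]$ such that $(1+m)\cos\phi_*\ge1+m/2$, and set
\[
c_0=\int_0^\infty\frac{dz}{z^3/3+1/2},\qquad C_m=\frac{12}{m}+\frac{c_0}{b}+1 .
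\]
On $[s_k^*,s_k^*+C_m\rho]$ we have $g\ge1+m$. We also have $Y=1+O(\rho)$, because $|Y'|\le C$. We bound the duration of three successive steps.

First, until $\phi$ reaches $\phi_*$, Eq.~\eqref{eq:Y} gives $Y'\ge m/2-O(\rho)\ge m/4$. After a time of at most $12\rho/m$, therefore, either $\phi$ has reached $\phi_*$ or $Y\ge1$.

Second, in the latter case $Y\ge1$ persists until $\phi=\phi_*$. Equations~\eqref{eq:phi} and \eqref{eq:zeta} then give
\[
\frac{\delta^2}{b}\phi'\ge\sin\phi\,(1-\cos\phi)+\frac\eta2\ge\frac{\phi^3}{3}+\frac\eta2 .
\]
The substitution $\phi=\eta^{1/3}z$ shows that $\phi_*$ is reached within a further time $c_0\delta^2/(b\rho)\le c_0\rho/b$.

Third, for $\phi_*\le\phi\le\pi$ we have $Y-\cos\phi\ge c_*:=(1-\cos\phi_*)/2$. The right-hand side of Eq.~\eqref{eq:phi} is thus at least $c_*\sin\phi_*-2\eta$ on $[\phi_*,7\pi/8]$, and at least $c_*(\pi-\phi)/2+\eta/2$ on $[7\pi/8,\pi]$. On both intervals it is at least $c(\pi-\phi)+\eta/2$, with $c>0$ depending only on $m$. Hence $\pi$ is reached within a further time
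\[
\frac{\delta^2}{bc}\ln\Big(1+\frac{2\pi c}{\eta}\Big)\le\rho .
\]

The three times add up to at most $C_m\rho$. At $s_{k+1}$ we have $Y_{k+1}=-Y_k=-1+O(\rho)$, and Eq.~\eqref{eq:u} gives Eq.~\eqref{eq:reset}. In particular $u(s_{k+1})<u_*$, so that (i) applies again.

\medskip
\textit{Proof of (iii)--} Put $r=\rho+\theta$ and $\bar s_0=0$. Assume that $s_k=\bar s_k+O(r)$ and $u(s_k)=\bar u(\bar s_k)+O(\rho)$, which is true for $k=0$. Let $\bar u_k$ solve $\bar u_k'=-\bar u_k+\bar I$ on all of $[0,T]$, without reset, with $\bar u_k(\bar s_k)=\bar u(\bar s_k)$. This function is Lipschitz, so $u-\bar u_k=O(r)$ at $s_k$. By Eq.~\eqref{eq:leak}, the same holds up to $\min(s_k^*,T)$.

If the ideal neuron has no further spike in $[0,T]$, then $\bar u_k$ stays below $1$ by a fixed margin on $[s_k,T]$. The device then does not reach $u_*$ and does not fire again.

Otherwise, choose a fixed neighborhood of $\bar s_{k+1}$ in which $\bar I\ge1+m$ and $\bar u_k'\ge m/2$. From $s_k$ up to this neighborhood, $\bar u_k$ stays below $1$ by a fixed margin. Hence $u$ first reaches $u_*$ at $s_k^*=\bar s_{k+1}+O(r)$. In the neighborhood we have $I\ge1+m/2$, so (ii) yields the induction hypothesis for $k+1$. It also yields $u-\bar u_k=O(r)$ on $[s_k^*,s_{k+1})$. There are finitely many ideal spikes, and $\bar u=\bar u_k$ on $[\bar s_k,\bar s_{k+1})$. This proves (iii).

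\subsection{Electrical Readout of the Spikes}

The moving N\'eel vector pumps spin proportional to $\n\times\n_t$ into the metal \cite{Cheng}. As output we take the easy-axis component over the active region, and its time integral,
\begin{equation}\label{eq:output}
\mu(t)=\int_{|\delta x|\le R}\e_3\cdot(\n\times\n_t)\,dx,\qquad
Q(s)=\frac1{2\pi}\int_0^{s/(\varepsilon\delta^2)}\mu\,dt .
\end{equation}
If the easy axis lies along the stripe, the inverse spin Hall effect converts $\mu$ into a voltage across it. The input is then a longitudinal current and the output a transverse voltage.

In Appendix~\ref{app:readout} we prove that, for every input and every $\Delta\ge0$,
\begin{equation}\label{eq:Q}
Q(s+\Delta)-Q(s)=\frac{\phi(s+\Delta)-\phi(s)}{\pi}+O\big(\sqrt\delta\,(1+\Delta)\big).
\end{equation}
By (i), $Q$ changes only by $O(\sqrt\rho\,(1+\Delta))$ during an integration stage of length $\Delta$. By (ii), each firing stage lasts a time $O(\rho)$ and contributes
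\begin{equation}\label{eq:area}
Q(s_{k+1})-Q(s_k^*)=1+O(\sqrt\rho).
\end{equation}
Thus $Q$ counts the spikes. To leading order, all spikes have the same sign and the same area, which is $2\pi\lambda$ in physical units. This area does not depend on the input strength or on the direction in which the wall was moving.

\subsection{Biologically Realistic Characteristics}

Reference~\cite{Brehm} discusses latency, bursting, refraction and inhibition qualitatively. For the present neuron they follow in closed form from Sec.~\ref{sec:main}, together with tonic firing. Times are in units of $\tau$, and the error constants may depend on $I-1$.

\textit{Response latency--} A constant input $I>1$ applied at rest produces the first spike at $T_{\rm lat}+O(\rho)$, where $T_{\rm lat}=\ln[I/(I-1)]$. An input that always stays below a fixed value smaller than $1$ never produces a spike, by Eq.~\eqref{eq:leak}.

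\textit{Tonic firing--} For constant $I>1$, statements (i) and (ii) can be applied alternately without end, since their constants do not depend on $k$. Integrating Eq.~\eqref{eq:leak} from $u_r+O(\rho)$ to $u_*$ gives, for every $k\ge1$,
\begin{equation}\label{eq:fI}
s_{k+1}-s_k=T_{\rm isi}+O(\rho),\qquad T_{\rm isi}=\ln\frac{I-u_r}{I-1}.
\end{equation}
This is the frequency--current relation of the LIF model. By Sec.~\ref{sec:nogo}, it is out of reach for a wall described by its position alone.

\textit{Burst firing--} Apply at rest a rectangular pulse of height $I>1$ and length $T_p>T_{\rm lat}$. If $(T_p-T_{\rm lat})/T_{\rm isi}$ is not an integer, the input is regular. For small $\rho$ the neuron then emits exactly $1+\lfloor(T_p-T_{\rm lat})/T_{\rm isi}\rfloor$ spikes. The burst can have any length, whereas that of Ref.~\cite{Brehm} consists of two signals of opposite sign.

\textit{Refractory period--} After a reset, Eq.~\eqref{eq:leak} excludes a new spike for a time $\ln[(I_{\max}-u_r)/(I_{\max}-1)]-O(\rho)$. The ratio $b$ selects any reset potential in $(-1,1)$. For $b<1$ the neuron is reset below its resting potential, which gives a relative refractory period.

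\textit{Neural inhibition--} Equation~\eqref{eq:leak} is linear in the current and holds for both signs. Excitatory and inhibitory inputs can therefore be added on a single line, and they act with equal and opposite weights.

\subsection{Network Structure}

The behavior of connected DW neurons was left open in Ref.~\cite{Brehm}. Consider finitely many of the present neurons, coupled through ideal linear amplifiers and filters,
\begin{equation}\label{eq:network}
I_i(s)=I_i^{\rm ext}(s)+\sum_jw_{ij}\int_0^s\Gamma(s-\sigma)\,dQ_j(\sigma).
\end{equation}
The weights $w_{ij}$ may have any sign and may form loops. The response function $\Gamma$ is continuously differentiable and vanishes for arguments below a synaptic delay $s_d>0$. The corresponding ideal SNN consists of neurons \eqref{eq:LIF}, with $Q_j$ replaced by the spike count $\bar Q_j$.

Suppose that every total input $\bar I_i$ of the ideal SNN is regular on $[0,T]$, with $\sup|\bar I_i|<I_{\max}$. \emph{Then, for small $\rho$, every neuron fires as often in $[0,T]$ as its ideal counterpart, and all firing times agree up to $O(\sqrt\rho)$.} The constants depend on the network, its inputs and $T$.

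To prove this, we integrate Eq.~\eqref{eq:network} by parts and obtain
\begin{equation}\label{eq:mismatch}
|I_i(s)-\bar I_i(s)|\le C\sum_j\int_0^{\max(s-s_d,0)}|Q_j-\bar Q_j|\,d\sigma .
\end{equation}
Choose $0=T_0<T_1<\dots<T_L=T$ with spacings at most $s_d$, avoiding the ideal firing times. Assume that $\int_0^{T_l}|Q_j-\bar Q_j|=O(\sqrt\rho)$ for all $j$, which is trivial for $l=0$. By Eq.~\eqref{eq:mismatch}, $|I_i|\le I_{\max}$ on $[0,T_{l+1}]$, and (iii) applies there with $\theta=O(\sqrt\rho)$. This gives the claim up to $T_{l+1}$. By Eq.~\eqref{eq:Q}, (i) and (ii), $Q_j-\bar Q_j$ is bounded on this interval and is $O(\sqrt\rho)$ outside a set of length $O(\sqrt\rho)$. The assumption therefore holds for $l+1$, which completes the induction.

\section*{Summary and Concluding Remarks}

We have proposed an AFM DW neuron that fires and resets by reversing its chirality. Within the damped sigma model, and in the regime \eqref{eq:regime}, we proved that it reproduces the membrane potential and the spike times of the LIF model for every regular input. Its spikes have a fixed area, it fires indefinitely under constant input, and finite networks of such neurons follow the corresponding ideal SNN. At rest it draws no current.

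The results are analytical and asymptotic. We have not evaluated the error constants, so Table~\ref{tab:parameters} does not certify a particular accuracy. The constants depend on $M$, and a weakly damped material needs a smaller $\varepsilon$, and hence a longer $\tau$, before the wall motion is overdamped. The drive is a spin Hall torque acting directly on the wall, in place of the remotely injected magnons of Ref.~\cite{Brehm}, so the metal dissipates heat while an input flows.

Two practical questions remain. A DMI that changes sign across a sample has been realized in ferromagnetic films \cite{Fillion}, but we know of no such realization in an AFM insulator. Thermal noise also remains to be included. For $\eta\to0$, Eq.~\eqref{eq:landscape} gives a barrier $b(1+b)\varepsilon E_w/2$ between the two resting states. For the values of Table~\ref{tab:parameters} and a cross section of $20\times4$ nm$^2$, this is about $k_B\times65$ K. Operation at room temperature would therefore require a considerably larger $\varepsilon E_w$.

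\appendix
\section*{Appendix}

We first prove the bounds \eqref{eq:bounds}, and then the readout formula \eqref{eq:Q}. The tools are the Bogomolny decomposition \cite{Bogomolny} and the modified-energy method for damped waves \cite{Haraux}. Rigorous collective-coordinate results for scalar kinks were obtained in Ref.~\cite{Stuart}.

\section{Deformation of the wall}\label{app:field}

\textit{Solutions--} Equation~\eqref{eq:pde} is the semilinear wave equation
\[
M\n_{tt}-\n_{xx}=(|\n_x|^2-M|\n_t|^2)\,\n-\n_t+\Pi(\varepsilon\f-\n_\perp),
\]
where $\Pi$ projects onto the plane orthogonal to $\n$. The standard local theory \cite{Shatah} gives a unique solution with $(\n-\N_{0,0},\n_t)$ continuous in $H^2\times H^1$. It can be continued as long as $\n_t$ and $\n_x$ stay bounded. The fields $\bm p_\pm=\sqrt M\,\n_t\pm\n_x$ are orthogonal to $\n$, so that
\[
(\sqrt M\,\partial_t\mp\partial_x)|\bm p_\pm|^2=2\bm p_\pm\cdot(M\n_{tt}-\n_{xx})\le C(1+|\bm p_+|^2+|\bm p_-|^2).
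\]
Their suprema grow at most exponentially, and the solution is global.

\medskip
\textit{Excess energy--} Define
\[
\B=\n_x+\e_3-n_3\n,\qquad \mathcal E=\tfrac12M\|\n_t\|^2+\tfrac12\|\B\|^2 .
\]
The field $\B$ is orthogonal to $\n$ and vanishes on the walls \eqref{eq:wall}. Since $|\B|^2=|\n_x|^2+|\n_\perp|^2+2\partial_xn_3$, we have
\[
\|\n_x\|^2+\|\n_\perp\|^2=4+\|\B\|^2 .
\]
While $\|\B\|\le1$, this gives $\|\f[\n]\|\le C$, because the last term of Eq.~\eqref{eq:f} has size $O(\delta)$ on a length $O(1/\delta)$. The scalar product of the bracket in Eq.~\eqref{eq:pde} with $\n_t$ then yields
\begin{equation}\label{eq:dE}
\dot{\mathcal E}=-\|\n_t\|^2+\varepsilon\langle\f,\n_t\rangle\le-\tfrac12\|\n_t\|^2+C\varepsilon^2 .
\end{equation}

\medskip
\textit{Distance from a wall--} We claim that there is a constant $\beta\in(0,1/2]$ such that $\|\B\|\le\beta$ implies
\begin{equation}\label{eq:rigid}
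\big||W|-2\big|+\|\n-\N_{X,\Phi}\|_{H^1}\le C\|\B\| .
\end{equation}
Choose $x_0$ with $n_3(x_0)=0$, and let $\N^0=\N_{x_0,\Phi_0}$ be the wall with $\N^0(x_0)=\n(x_0)$. For $x\ge x_0$ we use the stereographic coordinate $z=(n_1+in_2)/(1-n_3)$. In this coordinate the wall is $z^0=e^{i\Phi_0-(x-x_0)}$, the vector field $\e_3-n_3\n$ is $z$, and $|dz|=\frac12(1+|z|^2)|d\n|$. Hence
\[
|z_x+z|=\tfrac12(1+|z|^2)\,|\B| .
\]
As long as $|z|\le2$, it follows that
\[
|z-z^0|(x)\le\frac52\int_{x_0}^xe^{-(x-x')}|\B(x')|\,dx'\le\frac{5}{2\sqrt2}\|\B\|<1 .
\]
Since $|z^0|\le1$, the bound $|z|<2$ persists for all $x\ge x_0$. For $x\le x_0$ the same argument applies to $(n_1+in_2)/(1+n_3)$. Young's inequality and $|\n-\N^0|\le2|z-z^0|$ now give $\|\n-\N^0\|\le5\|\B\|$. The identity $(\n-\N^0)_x=\B+n_3\n-N^0_3\N^0$ extends this to a bound $C\|\B\|$ in $H^1$, and hence in the supremum norm.

It follows that $W=2e^{2i\Phi_0}+O(\|\B\|)$. For $|x-x_0|\ge1$ and small $\beta$ we have $|n_3+N_3^0|\ge1$, so that
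\[
|n_3-N^0_3|\le\big||\n_\perp|^2-|\N_\perp^0|^2\big| .
\]
The right-hand side has integral $O(\|\B\|)$. With the supremum bound on $|x-x_0|\le1$, this gives $X-x_0=\frac12\int(n_3-N_3^0)\,dx=O(\|\B\|)$. Equation~\eqref{eq:rigid} follows for the branch of $\Phi$ near $\Phi_0$. The other branch gives a wall at $L^2$ distance $2\sqrt2$ from this one. The continuous choice in Eq.~\eqref{eq:moments} therefore stays on the correct branch.

\medskip
\textit{Velocities--} Since $\n\cdot\n_t=0$, we have $2\dot X=\langle\n_t,\e_3-n_3\n\rangle=P+\langle\n_t,\B\rangle$. With $\psi=n_1+in_2$,
\[
|W|\dot\Phi=\operatorname{Im}\int e^{-2i\Phi}\psi\,\psi_t\,dx,\qquad J=\operatorname{Im}\int\psi^*\psi_t\,dx .
\]
By Eq.~\eqref{eq:rigid}, both $e^{-2i\Phi}\psi$ and $\psi^*$ differ from $e^{-i\Phi}\sech(x-X)$ by $O(\|\B\|)$ in $L^2$. Therefore
\begin{equation}\label{eq:vel}
|2\dot X-P|+|2\dot\Phi-J|\le C\|\B\|\,\|\n_t\|,\qquad |\dot X|+|\dot\Phi|\le C\|\n_t\| .
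\end{equation}

\medskip
\textit{Bound for all times--} Assume that $\|\B\|\le\beta$. Put $\bm v=\n-\N_{X,\Phi}$ and $H=M\langle\n_t,\bm v\rangle$, so that $|H|\le C\mathcal E$. Split $\bm v=\bm\xi+q\n$, where $q=\bm v\cdot\n=|\bm v|^2/2$ and $\bm\xi$ is tangent. Equation~\eqref{eq:vel} gives $\|\bm v_t\|\le C\|\n_t\|$. Also, $q\,\n\cdot\n_{tt}=-q|\n_t|^2\le0$. Using Eq.~\eqref{eq:pde} for $M\langle\n_{tt},\bm\xi\rangle$, we obtain
\begin{equation}\label{eq:dH}
\dot H\le C\|\n_t\|^2+\langle\varepsilon\f-\n_t,\bm\xi\rangle-\big[\langle\n_x,\bm\xi_x\rangle+\langle\n_\perp,\bm\xi\rangle\big].
\end{equation}
Define the linear operator $\mathcal L\bm w=\bm w_x-w_3\n-n_3\bm w$. Direct calculation gives
\begin{align*}
\B\cdot\mathcal L\bm\xi&=\n_x\cdot\bm\xi_x+\n_\perp\cdot\bm\xi+\partial_x\xi_3,\\
\mathcal L\bm v&=\B-v_3\bm v,\\
\B\cdot\mathcal L(q\n)&=q\,\B\cdot\n_x .
\end{align*}
The first identity uses $\bm\xi\cdot\n=0$, the second the vanishing of $\B$ on $\N$, and the third $\B\cdot\n=0$. By Eq.~\eqref{eq:rigid}, the square bracket in Eq.~\eqref{eq:dH} thus equals
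\[
\|\B\|^2-\langle\B,v_3\bm v+q\n_x\rangle\ge\|\B\|^2-C\|\B\|^3\ge\tfrac12\|\B\|^2 ,
\]
after decreasing $\beta$ if necessary. Since $\|\bm\xi\|\le C\|\B\|$, we conclude that
\[
\dot H\le C\|\n_t\|^2-\tfrac14\|\B\|^2+C\varepsilon^2 .
\]
For a small fixed $\nu>0$, the functional $\Lambda=\mathcal E+\nu H$ lies between $\mathcal E/2$ and $2\mathcal E$. By Eq.~\eqref{eq:dE}, it satisfies
\[
\dot\Lambda\le-c\Lambda+C\varepsilon^2,\qquad \Lambda(0)=0 .
\]
Hence $\mathcal E\le C\varepsilon^2$ for as long as $\|\B\|\le\beta$. For small $\varepsilon$ this keeps $\|\B\|$ below $\beta/2$, so by continuity the bound holds for all $t\ge0$. Equations~\eqref{eq:rigid} and \eqref{eq:vel} now give Eq.~\eqref{eq:bounds}.

\section{Area of the spin-pumping signal}\label{app:readout}

The signal $\mu$ is the integral that defines $J$, restricted to the active region. Outside this region, $\n_\perp$ has $L^2$ norm $O(\varepsilon+e^{-c/\delta})=O(\delta^2)$. With Eq.~\eqref{eq:bounds}, this gives
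\begin{equation}\label{eq:mu}
\mu=2\dot\Phi+O(\delta^2\|\n_t\|).
\end{equation}
To integrate the remainder, let $\f_I$ be the term of Eq.~\eqref{eq:f} that is proportional to $I$. It satisfies $\|\f_I\|^2\le C\delta$. The rest of $\f$ is minus the variational derivative of
\[
V=\int\Big[\frac\kappa2|\n_\perp|^2+\frac b2(\n\cdot\bm h)^2+\frac{2b}{\pi}\,d\;(\e_2\times\n)\cdot\n_x\Big]dx .
\]
After an integration by parts, the last term equals $-(2b/\pi)\int n_1\,(2d\,\partial_xn_3+\delta\,n_3\,\partial_yd)\,dx$. Hence $|V|\le C$. The identity in Eq.~\eqref{eq:dE} can now be written as
\[
\frac{d}{dt}(\mathcal E+\varepsilon V)=-\|\n_t\|^2+\varepsilon\langle\f_I,\n_t\rangle\le-\tfrac12\|\n_t\|^2+C\varepsilon^2\delta .
\]
An interval of length at most $1$ in $s$ has length at most $1/(\varepsilon\delta^2)$ in $t$. On such an interval, $\int\|\n_t\|^2dt\le C\varepsilon/\delta$. The Cauchy--Schwarz inequality gives $\int\|\n_t\|\,dt\le C\delta^{-3/2}$, so the remainder in Eq.~\eqref{eq:mu} integrates to $O(\sqrt\delta)$. Summing over at most $1+\Delta$ such intervals, and using $\phi-\Phi=O(\varepsilon)$, proves Eq.~\eqref{eq:Q}.

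\end{document}
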